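\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{hyperref}
\usepackage{indentfirst}
\usepackage[a4paper]{geometry}

\newtheorem{theoremletters}{Theorem}
\renewcommand{\thetheoremletters}{\Alph{theoremletters}}
\newtheorem{corollaryletters}[theoremletters]{Corollary}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\op}{\operatorname}
\newcommand{\ce}[2]{\operatorname{C}_{#1}(#2)}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\Fp}{\mathbb{F}_p}

\begin{document}

\title{\bf Class sizes and the $p$-part of the derived subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
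\noindent Let $G$ be a finite group with no conjugacy class size divisible by $p^{a+1}$, where $p$ is a prime. We prove that $\abs{G'}_p\leq p^{a(a+1)/2}$ whenever $G$ is $p$-soluble, and for every finite group when $a=1$ or $a\geq 1500$. This bound is attained for all $p$ and $a$. In the remaining cases we obtain $\abs{G'}_p\leq p^{a(a+15)/2}$.
\end{abstract}

\section{Introduction}

Every group in this paper is finite. A guiding idea in the study of conjugacy classes is that a group is close to abelian at a prime $p$ if $p$ occurs only to a small power in its class sizes. The extreme case is classical: if $p$ divides no class size of $G$, then $G$ has a central Sylow $p$-subgroup, so $p$ does not divide $\abs{G'}$. We ask how large the $p$-part of $\abs{G'}$ can be when no class size is divisible by $p^{a+1}$.

Much of the literature concerns $a=1$. Knoche (\cite{KNO}) proved that a $p$-group with classes of size at most $p$ has derived subgroup of order at most $p$. Chillag and Herzog (\cite{CH}) studied groups with square-free class sizes. Cossey and Wang (\cite{CW}) imposed the condition at one prime $p$ with $\gcd(p-1,\abs{G})=1$. They showed that $G$ is then $p$-nilpotent, and that $\abs{P'}\leq p$ for a Sylow $p$-subgroup $P$. Felipe, Mart\'inez-Pastor and Ortiz-Sotomayor (\cite{FMO}) carried these results over to products of groups, and their paper is our starting point.

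For arbitrary $a$, the answer is known in $p$-groups: Vaughan-Lee (\cite{VL}) proved that $\abs{P'}\leq p^{a(a+1)/2}$. This cannot be applied directly to a Sylow subgroup $P$ of $G$, because $\abs{x^P}$ need not divide $\abs{x^G}$. The general results that we know of go through the Fitting subgroup. Moret\'o and Wolf (\cite{MW}) for soluble groups, and Yang and Qian (\cite{YQ}) for all groups, showed that $\abs{G:\op{F}(G)}_p\leq p^{ca}$ for an absolute constant $c$. Recent work of Keller (\cite{KEL}) gives $c=2$ for soluble $p$-nilpotent groups. The classes of $P$ then have size at most $p^{(c+1)a}$, so Vaughan-Lee's theorem bounds $\log_p\abs{P'}$ by about $(c+1)^2a^2/2$. Necessarily $c\geq 2$ (see \cite[Remark 3.7]{FMO}), so this exponent is at least $9a^2/2$. Moreover, it only concerns $P'$, which can be much smaller than a Sylow $p$-subgroup of $G'$.

Our main result is that Vaughan-Lee's bound holds with no loss at all, and for the whole $p$-part of $G'$.

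\begin{theoremletters}
\label{teoA}
Let $p$ be a prime, and let $G$ be a group with no conjugacy class size divisible by $p^{a+1}$. Suppose that $G$ is $p$-soluble, or that $a=1$, or that $a\geq 1500$. Then
$$\abs{G'}_p\leq p^{a(a+1)/2}.$$
\end{theoremletters}

Equality occurs for all $p$ and $a$, and not only in $p$-groups (Example \ref{sharp}). We expect the same bound for every finite group, but we have not proved it when $G$ is not $p$-soluble and $2\leq a<1500$. In that range we have the following estimate, whose exponent has the correct leading term.

\begin{theoremletters}
\label{teoB}
Let $p$ be a prime, and let $G$ be any group with no conjugacy class size divisible by $p^{a+1}$. Then $\abs{G'}_p\leq p^{a(a+15)/2}$.
\end{theoremletters}

The hypothesis is not inherited by subgroups, so some care is needed to set up an induction. We do this by imposing it on a single coset. For a group $N$, let $p^{h(N)}$ be the product of the orders of the non-central abelian $p$-chief factors in a chief series of $N$. Let $p^{t(N)}$ be the $p$-part of the product of the orders of the non-abelian factors.

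\begin{theoremletters}
\label{teoC}
Let $G=\langle x\rangle N$ with $N$ normal in $G$. Suppose that $p^{a+1}$ does not divide $\abs{y^G}$ for any $y\in xN$. Then:

\emph{(1)} $\log_p\abs{G'}_p\leq a(a+1)/2+h(N)/2$, if $N$ is $p$-soluble.

\emph{(2)} $\log_p\abs{G'}_p\leq a(a+1)/2+2h(N)+2t(N)$, in all cases.
\end{theoremletters}

Two special cases of Theorem \ref{teoA} are worth recording. The first removes the arithmetical condition on $p$ from the bound of Cossey and Wang.

\begin{corollaryletters}
\emph{(1)} If $p^2$ divides no class size of a group $G$, then $p^2$ does not divide $\abs{G'}$.

\emph{(2)} If $G$ is soluble and $\prod p^{a_p}$ is the least common multiple of its class sizes, then $\abs{G'}$ divides $\prod p^{a_p(a_p+1)/2}$.
\end{corollaryletters}

Bounding $\abs{G'}$ in terms of the largest class size is a problem of Wiegold (see \cite{WIE}, \cite{NV}, \cite{GM}). Those bounds do not apply here, since our hypothesis allows arbitrarily large classes, but we borrow several ideas from that subject. The descent through subgroups of index $p$, with an exceptional subgroup carried along, comes from Vaughan-Lee (\cite{VL}) and Skutin (\cite{SKU}). The separate treatment of central and non-central chief factors, the latter by averaging, goes back to Neumann and Vaughan-Lee (\cite{NV}). We use the averaging theorem of Guralnick and Mar\'oti (\cite{GM}). For insoluble groups our results depend on the classification of finite simple groups.

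Throughout, $p$ is a fixed prime. We write $\nu(n)$ for the exponent of $p$ in $n$, and abbreviate $\nu(\abs{G})$ and $\nu(\abs{G:H})$ to $\nu(G)$ and $\nu(G:H)$. If $y$ acts on a group $K$, we put $b_K(y)=\nu(K:\ce{K}{y})$, so that $b_G(y)=\nu(\abs{y^G})$ for $y\in G$. We set $f(a)=a(a+1)/2$ and note that $f(a+b)=f(a)+ab+f(b)$. The Schur multiplier of $G$ is $\Ho_2(G)$, and $V_G=V/[V,G]$ for a $G$-module $V$.

Theorem \ref{teoC} is proved in Section \ref{sec3}. Section \ref{sec4} removes its error term and gives the $p$-soluble case of Theorem \ref{teoA}. Arbitrary groups are treated in Section \ref{sec5}.

\section{Preliminary results}

The first lemma will often be used without comment.

\begin{lemma}
\label{basic}
\emph{(a)} If $y$ acts on $K$ and $L$ is a $y$-invariant normal subgroup of $K$, then $b_K(y)\geq b_L(y)+b_{K/L}(y)$.

\emph{(b)} If $y$ acts on an abelian group $K$, then $b_K(y)=\nu([K,y])$.

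\emph{(c)} If $G=\langle y\rangle N$ with $N$ normal in $G$, then $b_G(y)=b_N(y)$ and $G'=N'[N,y]$.
\end{lemma}

\begin{proof}
For (a), note that $\ce{K}{y}/\ce{L}{y}$ embeds in $\ce{K/L}{y}$. The rest is elementary.
\end{proof}

\begin{lemma}
\label{hlemma}
Let $M$ be normal in $N$. Then $t(N)=t(M)+t(N/M)$ and $h(N)\geq h(M)$. If $U$ is an abelian $N$-invariant $p$-section of $M$ centralised by $M$, then $h(N)-h(M)$ is at least the sum of the dimensions of the non-trivial $N$-composition factors of $U$.
\end{lemma}

\begin{proof}
Take a chief series of $N$ through $M$. By Clifford's theorem, an abelian $p$-factor below $M$ is either centralised by $M$ or has no trivial $M$-constituent. So $h(M)$ is the total dimension of those not centralised by $M$. The assertions follow from the Jordan--H\"older theorem.
\end{proof}

\begin{theorem}\emph{(\cite[Theorem 1.1]{GM})}
\label{gm}
Let $V$ be a finite-dimensional module for $G$ over a field, and let $N$ be a normal subgroup of $G$ with no trivial composition factor on $V$. Then the average of $\dim [V,y]$ over any coset of $N$ in $G$ is at least $\frac12\dim V$.
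\end{theorem}

\begin{corollary}
\label{gmcor}
Let $V$ be a completely reducible $G$-module with no trivial summand.

\emph{(a)} If $V\neq 0$, then $\dim[V,y]>\frac12\dim V$ for some $y\in G$.

\emph{(b)} If $K$ is a proper normal subgroup of $G$, then the average of $\dim[V,y]$ over $G\setminus K$ is at least $\frac12\dim V$.
\end{corollary}

\begin{proof}
For (a), average over $G$ and note that the identity contributes $0$. For (b) we may take $V$ irreducible. If $K$ acts non-trivially, apply Theorem \ref{gm} to each coset of $K$. Otherwise average over $G$ and note that the elements of $K$ contribute $0$.
\end{proof}

\begin{lemma}
\label{h1}
Let $X$ be a non-trivial irreducible $\Fp G$-module and $C=\ce{G}{X}$. Then
$$\dim\Ho_1(G,X)\leq\dim (C/C'\otimes X)_G+\delta,$$
where $\delta=0$ if $G/C$ is $p$-soluble, and $\delta=\dim X$ otherwise.
\end{lemma}

\begin{proof}
There is an exact sequence $(C/C'\otimes X)_G\to\Ho_1(G,X)\to\Ho_1(G/C,X)\to 0$. The last group is dual to $\Ho^1(G/C,X^*)$, which has order less than $\abs{X}$ by \cite[Theorem A]{AG}. It vanishes if $G/C$ is $p$-soluble, because then $\op{O}_{p'}(G/C)$ has no non-zero fixed points on $X$.
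\end{proof}

Next we list what we need about simple groups.

\begin{lemma}
\label{simple}
Let $S$ be a non-abelian simple group.

\emph{(a)} $S$ is generated by two elements.

\emph{(b)} $\nu(\Ho_2(S))\leq\nu(S)$, and $\nu(\Ho_2(S))=0$ if $\nu(S)=1$.

\emph{(c)} $\op{Out}(S)$ has a subnormal series with at most five factors, all cyclic.

\emph{(d)} Some $y\in S$ has $b_S(y)=\nu(S)$.
\end{lemma}

\begin{proof}
Part (a) is \cite[Theorem B]{AG}. The lists in \cite{ATL} give (c), and show that $\Ho_2(S)$ is generated by two elements. The square of its exponent divides $\abs{S}$ (\cite[V.23.9]{HUP}), and (b) follows.

Part (d) holds if $S$ has a $p$-block of defect zero, since such a block has a defect class. By \cite[Corollary 2]{GO}, it remains to consider $p\leq 3$ with $S$ alternating or one of $M_{12}$, $M_{22}$, $M_{24}$, $J_2$, $HS$, $Suz$, $Ru$, $Co_1$, $Co_3$, $B$. In these sporadic groups an element of largest prime order generates its own centraliser (\cite{ATL}). In $A_n$ with $p=2$, take a cycle of odd length $n$ or $n-1$. For $p=3$, take the same cycle unless its length is divisible by $3$. In that case take cycle type $(n-2,1,1)$ if $n$ is odd, and $(n-2,2)$ if $n$ is even.
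\end{proof}

The count in the next lemma is a coset version of one used by Casolo (\cite{CAS}).

\begin{lemma}
\label{count}
Let $L=S_1\times\cdots\times S_s$ be normal in $G$, where the $S_i$ are non-abelian simple groups of order divisible by $p$. Then the average of $b_L(y)$ over any coset of $L$ is at least $s/2$.
\end{lemma}

\begin{proof}
All elements $y$ of the coset permute the $S_i$ in the same way. On the product of the factors in a cycle of length $l\geq 2$, the centraliser of $y$ embeds in a single factor. So this cycle contributes at least $l-1\geq l/2$ to $b_L(y)$.

Let $S$ be a fixed factor and $P$ a Sylow $p$-subgroup of $S$. If $b_S(y)=0$, then $y$ centralises a conjugate of $P$. A given conjugate is centralised by at most $\abs{\ce{S}{P}}$ elements of a coset of $S$. Hence $b_S(y)=0$ for a proportion at most $1/\abs{\op{N}_S(P):\ce{S}{P}}$ of the $y$. This is at most $1/2$ by Burnside's normal complement theorem.
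\end{proof}

\section{Class sizes in a single coset}
\label{sec3}

We first remove the central $p$-factors at the top of the normal subgroup. Each time that this makes the $p$-part of the derived subgroup smaller, it also lowers the bound on the class sizes.

\begin{proposition}
\label{descent}
Let $G=\langle x\rangle N$ with $N$ normal in $G$, and let $R=\op{O}^p(N)$. Let $a,\beta\geq 0$ be integers. Suppose that $b_G(z)\leq a$ for all $z\in xN$, and that every coset of $R$ in $xN$ contains an element $z$ with $b_R(z)\geq\beta$. Then there are an integer $k$ with $0\leq k\leq a-\beta$, a subgroup $M$ with $R\leqslant M\leqslant N$, and an element $y\in xN$ normalising $M$, such that $H=\langle y\rangle M$ satisfies:

\emph{(1)} $p$ does not divide $\abs{M:H'}$.

\emph{(2)} $b_H(z)\leq a-k$ for all $z\in yM$.

\emph{(3)} $\nu(G':H')\leq\sum_{i=0}^{k-1}(a-\beta-i)=f(a)-f(a-k)-k\beta$.

\noindent If $G=N$, then $M=R$.
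\end{proposition}

\begin{proof}
We construct a descending sequence of cosets $X=yM\subseteq xN$, where $R\leqslant M\leqslant N$ and $y$ normalises $M$. For each of them $H$ denotes $\langle X\rangle=\langle y\rangle M$.

\emph{One step.} Suppose that $H'\leqslant M_1<M$ with $\abs{M:M_1}=p$. Note that $R\leqslant M_1$, as $R$ has no quotient of order $p$. Let $X_1\subseteq X$ be a coset of $M_1$, and let $H_1=\langle X_1\rangle$. Then $H_1$ is normal of index $1$ or $p$ in $H$, so $b_{H_1}\leq b_H$ on $X_1$. Put $d=\nu(H':H_1')$. If $d>0$, we claim that:

(i) every coset of $R$ in $X\setminus X_1$ contains an element $z$ with $b_H(z)\geq d+\beta$;

(ii) $H_1$ has a subgroup $Y_1\geqslant H_1'R$ of index $p^d$ such that $b_{H_1}=b_H-1$ on $H_1\setminus Y_1$.

Indeed, here $\abs{H:H_1}=p$ and $H_1\cap X=X_1$. Let $K/H_1'=\op{O}_{p'}(H_1/H_1')$. Then $H/K$ is a $p$-group, so $R\leqslant K$. Its derived subgroup has order $p^d$, and $A=H_1/K$ is an abelian subgroup of index $p$. For $z\in H\setminus H_1$ we have $(H/K)'=[A,z]$. So $\ce{A}{z}$ has index $p^d$ in $A$, and it does not depend on $z$. Now $b_H(z)\geq b_A(z)+b_R(z)=d+b_R(z)$, which gives (i). Let $Y_1/K=\ce{A}{z}$. The centraliser in $H$ of any element of $H_1\setminus Y_1$ lies in $H_1$, which gives (ii).

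\emph{The sequence.} Along with $X$ we keep a counter $i$, positive integers $d_0,\ldots,d_{i-1}$, and a subset $D\subseteq X$, such that
$$b_H\leq a-i\ \text{ on } X\setminus D,\qquad b_H\leq a-i+1\ \text{ on } D.$$
The set $D$ is either empty, or equal to $X\cap Y$ for a subgroup $Y\geqslant H'R$ of index $p^{d_{i-1}}$ in $H$. We start with $X=xN$, $i=0$ and $D=\emptyset$.

If $D=\emptyset$ and $p\nmid\abs{M:H'}$, we stop. If $D=\emptyset$ and $p$ divides $\abs{M:H'}$, we choose $M_1$ and $X_1$ arbitrarily. If $D\neq\emptyset$, then $H=YM$, and $D$ is a coset of the subgroup $M\cap Y$, which has index $p^{d_{i-1}}$ in $M$. In this case we choose $M_1\geqslant M\cap Y$ and $X_1$ disjoint from $D$.

In every case $b_H\leq a-i$ on $X_1$. If $d=0$, we pass to $X_1$ with the same counter and an empty exceptional set. If $d>0$, we put $d_i=d$ and pass to $X_1$ with counter $i+1$ and exceptional set $X_1\cap Y_1$. The required inequalities hold by (ii).

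To bound $d_i$, observe that $X\setminus(X_1\cup D)$ is a union of cosets of $R$. It is non-empty unless $D\neq\emptyset$ and $p=\abs{H:Y}=2$, in which case $d_{i-1}=1$. So (i) gives $d_i\leq a-\beta-i$, except that when $d_{i-1}=1$ we may only have $d_i\leq a-\beta-i+1$.

The process stops because $M$ decreases. Let $k$ be the final value of the counter. Then (1) and (2) hold. Since the final coset contains an element with $b_R\geq\beta$, we get $k\leq a-\beta$. Consequently, if $d_i=1$ and $i\leq k-2$, then $d_i\leq a-\beta-i-1$. Thus a possible excess of $1$ in $d_{i+1}$ is cancelled by a deficit in $d_i$. As $\nu(G':H')=\sum d_i$, we obtain (3).

Finally, if $G=N$, then $H/R$ is a $p$-group and $M=H'R$ by (1). So $H/R$ has cyclic abelianisation. It is therefore cyclic, and $M=R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teoC}]
Let $\varepsilon(N)$ be $h(N)/2$ in (1) and $2h(N)+2t(N)$ in (2). By Lemma \ref{hlemma}, $\varepsilon$ does not increase on passing to a subnormal subgroup. We prove that $\nu(G')\leq f(a)+\varepsilon(N)$ by induction on $\abs{N}$, the case $N=1$ being trivial.

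If $p$ divides $\abs{N:G'}$, apply Proposition \ref{descent} with $\beta=0$. The subgroup $M$ is proper and subnormal in $N$. By induction $\nu(H')\leq f(a-k)+\varepsilon(M)$, and the result follows from part (3) of that proposition.

Otherwise let $N/M$ be a chief factor of $G$. It is not central of order $p$. For $y\in xN$, to be chosen below, put $H=\langle y\rangle M$ and $r=a-b_{N/M}(y)$. Every $z\in yM$ satisfies $b_H(z)=b_M(z)\leq r$. By induction,
\begin{equation}
\label{ind}
\nu(H')\leq f(r)+\varepsilon(M).
\end{equation}
Let $K/M'=\op{O}_{p'}(M/M')$ and $W=M/K$. Since $M'\leqslant H'$, we have
$$\nu(G':H')=\nu((G/K)')-\nu([W,y]).$$
We estimate this difference, working modulo $K$. Thus $W$ is an abelian normal $p$-subgroup.

\emph{Case 1: $N/M$ is a $p'$-group.} Here $W=\ce{W}{N}\times U$, where $U=[W,N]$. The group $N/U$ is the direct product of $W/U$ and a $p'$-group. So $\nu((G/K)')=\nu(U)+\nu([\ce{W}{N},y])$, and hence $\nu(G':H')=\nu(U)-b_U(y)$. Now $N$ has no trivial composition factor on $U$. Applying Theorem \ref{gm} to the direct sum of the $G$-composition factors of $U$, we can choose $y$ with $b_U(y)\geq\nu(U)/2$. By Lemma \ref{hlemma},
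$$\nu(G':H')\leq\nu(U)/2\leq (h(N)-h(M))/2\leq\varepsilon(N)-\varepsilon(M),$$
and (\ref{ind}) finishes this case.

\emph{Case 2: $N/M$ is non-central and abelian of order $p^g$.} Take $y=x$. It acts irreducibly and without fixed points on $N/M$, so $r=a-g$. For $v\in N\setminus M$ we have $G=\langle x,x^v\rangle M$. Hence $[W,G]=[W,x][W,x^v]$, and
$$\nu([W,G])-\nu([W,x])\leq\nu([W,x])\leq r.$$
Modulo $[W,G]$, the subgroup $W$ is central and $N/W$ is elementary abelian of rank $g$, so $N'$ has order at most $p^{\binom g2}$. Modulo $[W,G]N'$, the derived subgroup of $G$ is $[N,x]$, of order at most $\abs{N:W}=p^g$. Therefore
$$\nu(G':H')\leq r+\binom g2+g\leq gr+f(g)=f(a)-f(r),$$
and we are done by (\ref{ind}). This completes the proof of (1).

\emph{Case 3: $T=N/M$ is non-abelian, of order divisible by $p$.} Take $y=x$ and $U=[W,N]$. Then $N'/U$ is a perfect central extension of $T$, so $\nu(N'/U)\leq2\nu(T)$ by Lemma \ref{simple} (b). Modulo $N'$, the derived subgroup of $G$ is the image of $[W,x]$. Thus $\nu(G':H')\leq\nu(U)+2\nu(T)$.

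For a finite $T$-module $A$ of $p$-power order, let $\chi(A)=\nu(A_T)-\nu(\Ho_1(T,A))$. The long exact homology sequence gives $\chi(A)\geq\chi(B)+\chi(A/B)$ for every submodule $B$. Since $T$ is perfect, $U=[U,T]$, so $\chi(U)\leq0$. For the same reason the trivial module $\Fp$ has $\chi=1$. The normal subgroups of $T$ are perfect, so a non-trivial irreducible module $X$ has $\chi(X)\geq-\dim X$ by Lemma \ref{h1}. Hence the number of trivial composition factors of $U$ is at most the total dimension of the non-trivial ones. By Lemma \ref{hlemma}, $\nu(U)\leq2(h(N)-h(M))$. So $\nu(G':H')\leq\varepsilon(N)-\varepsilon(M)$, and (\ref{ind}) completes the proof.
\end{proof}

\begin{example}
The error term in Theorem \ref{teoC} (1) cannot be omitted. Let $G$ be the symmetric group of degree $4$, let $N$ be the alternating group, and let $p=2$. Every odd permutation has class size $6$, so we may take $a=1$. Here $h(N)=2$ and $\abs{G'}_2=4$, so equality holds.
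\end{example}

\section{Class sizes in \texorpdfstring{$p$}{p}-soluble groups}
\label{sec4}

Let $R$ be a group with $\op{O}^p(R)=R$. We show that $\nu(R)$ is controlled by the non-central chief factors alone. Fix a chief series of $R$, and let $U$ be the direct sum of its non-central abelian $p$-factors. This is an $\Fp R$-module of dimension $h=h(R)$. Put $t=t(R)$ and
$$q=\dim(\Lambda^2U)_R.$$
Let $h_1$ be the total dimension of those factors in $U$ on which $R$ induces a group that is not $p$-soluble. Let $m$ be the sum of $\nu(\Ho_2(T))$ over the non-abelian factors $T$. By Lemma \ref{simple} (b), $m\leq t$.

\begin{proposition}
\label{homology}
With this notation, $\nu(R)+\nu(\Ho_2(R))\leq h+q+h_1+t+m$.
\end{proposition}

\begin{proof}
We argue by induction on $\abs{R}$. Let $X$ be a minimal normal subgroup and $\overline R=R/X$. We compare both sides with their values for $\overline R$. The Lyndon--Hochschild--Serre spectral sequence gives
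$$\nu(\Ho_2(R))\leq\nu(\Ho_2(\overline R))+\nu(\Ho_1(\overline R,X/X'))+\nu(\Ho_2(X)_{R}).$$
If $X$ is a $p'$-group, the left side of the assertion does not increase. If $X$ is non-abelian, it increases by at most $\nu(X)+\nu(\Ho_2(X))$, which is the increase in $t+m$.

Suppose that $X$ is central of order $p$. Ganea's exact sequence (see \cite{KAR}) is
$$X\otimes R/R'\to\Ho_2(R)\to\Ho_2(\overline R)\to X\to R/R'.$$
Since $R/R'$ is a $p'$-group, we get $\abs{\Ho_2(\overline R)}=p\abs{\Ho_2(R)}$. So neither side changes.

Finally, let $X$ be a non-central abelian $p$-group. Then $U\cong\overline U\oplus X$, where $\overline U$ is the module attached to $\overline R$, and $\Ho_2(X)=\Lambda^2X$. Let $C=\ce{\overline R}{X}$. The dimension of $(C/C'\otimes X)_R$ is at most the sum of $\dim(Y\otimes X)_R$ over the $R$-composition factors $Y$ of $C/C'$. The central factors and those of order prime to $p$ contribute $0$. So Lemma \ref{h1} gives $\dim\Ho_1(\overline R,X)\leq\dim(\overline U\otimes X)_R+\delta$, where $\delta$ is the increase in $h_1$. The left side therefore increases by at most
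$$\dim X+\dim(\overline U\otimes X)_R+\dim(\Lambda^2X)_R+\delta.$$
This is the increase in $h+q+h_1$, because $\Lambda^2U\cong\Lambda^2\overline U\oplus(\overline U\otimes X)\oplus\Lambda^2X$.
\end{proof}

To estimate $q$, extend scalars to the algebraic closure of $\Fp$. The module $U$ remains completely reducible with no trivial summand. We collect its irreducible summands into \emph{packets}, putting two summands in the same packet when they are isomorphic or dual. A packet $B$ is regarded as the direct sum of its members. Its \emph{weight} $w$ is the number of members, and its \emph{degree} $d$ is their common dimension. An element $y$ has the same value of $\dim[V,y]$ on all members $V$ of a packet. We call $B$ \emph{symplectic} if its members have a non-zero invariant alternating form, in which case $d$ is even.

Put $q_B=\dim(\Lambda^2B)_R$. For irreducible $V$ and $V_1$, the space $(V\otimes V_1)_R$ has dimension $1$ if $V_1\cong V^*$, and is zero otherwise. Hence $q=\sum_B q_B$, and
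\begin{equation}
\label{qB}
q_B\leq
\begin{cases}
\binom{w+1}{2}&\text{always},\\[2pt]
\binom w2&\text{if $B$ is not symplectic},\\[2pt]
w^2/4&\text{if the members of $B$ are not self-dual}.
\end{cases}
\end{equation}

\begin{proposition}
\label{rank}
Suppose that $R=\op{O}^p(R)$ is $p$-soluble, and let $r$ be the maximum of $\dim[U,y]$ for $y\in R$. Then $\nu(R)\leq f(r)$.
\end{proposition}

\begin{proof}
Here $h_1=t=m=0$, so by Proposition \ref{homology} it suffices to show that $h+q\leq f(r)$. We may assume that $h>0$. Then $h\leq2r-1$ by Corollary \ref{gmcor} (a). Choose a packet $B$, of weight $w$ and degree $d$, for which $\rho=1+q_B/\dim B$ is largest. Thus $h+q\leq\rho h$.

Suppose first that $d=1$, or that $d=2$ and $B$ is symplectic. We claim that there is a proper normal subgroup $K$ of $R$ such that no element outside $K$ has a non-zero fixed point on $B$. If $d=1$, take the kernel of $B$. If $d=2$, then $R$ acts on each member as a non-trivial $p$-soluble subgroup $R^*$ of $\op{SL}_2$ with no quotient of order $p$. So $\op{O}^{p'}(R^*)<R^*$. An element of $\op{SL}_2$ with eigenvalue $1$ is a $p$-element, so we can take for $K$ the preimage of $\op{O}^{p'}(R^*)$.

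Let $u=\dim B$. By Corollary \ref{gmcor} (b), applied to the sum of the other packets, $r=u+j$ for an integer $j\geq(h-u)/2$. From (\ref{qB}) we get $u+q_B\leq f(u)$, so $\rho\leq(u+1)/2$. Therefore
$$h+q\leq f(u)+\frac{u+1}{2}(h-u)\leq f(u)+uj+j\leq f(u+j).$$

In the remaining cases we apply Corollary \ref{gmcor} (a) to a member of $B$. Together with (\ref{qB}), it gives one of the following:

(i) $B$ is not symplectic, $d\geq2$, $r\geq2w$ and $\rho\leq(w+3)/4$;

(ii) $B$ is symplectic, $d\geq4$, $r\geq3w$ and $\rho\leq(w+9)/8$.

\noindent If $w\geq2$, then $\rho\leq(r+1)/4$ in both cases, and $\rho h\leq f(r)$ because $h\leq2r$. Let $w=1$. In case (i) we have $h+q\leq 2r-1\leq f(r)$. In case (ii) we have $r\geq3$ and $h+q\leq\lfloor\frac54(2r-1)\rfloor\leq f(r)$.
\end{proof}

From now on, given $G$, we put $R=\op{O}^p(G)$. Since $G/R$ is a $p$-group, the non-central abelian $p$-chief factors of $G$ lie below $R$, and $R$ has no trivial constituent on them. Their direct sum is therefore a $G$-module whose restriction to $R$ is $U$. We also denote it by $U$. In particular $h=h(G)$. By Lemma \ref{basic},
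\begin{equation}
\label{bU}
b_G(y)\geq b_R(y)\geq\dim[U,y]\qquad\text{for all } y\in G.
\end{equation}

\begin{proof}[Proof of Theorem \ref{teoA} for $p$-soluble groups]
By (\ref{bU}) and Theorem \ref{gm}, every coset of $R$ contains an element with $b_R\geq h/2$. Apply Proposition \ref{descent} with $N=G$ and $\beta=\lceil h/2\rceil$. We obtain an integer $k$ and a subgroup $H=\langle y\rangle R$.

If $k=0$, then $\nu(G')=\nu(H')\leq\nu(R)$. This is at most $f(a)$ by Proposition \ref{rank} and (\ref{bU}).

If $k\geq1$, then Theorem \ref{teoC} (1), applied to the coset $yR$, gives $\nu(H')\leq f(a-k)+h/2$. Hence
$$\nu(G')\leq f(a)-f(a-k)-k\beta+f(a-k)+h/2\leq f(a).\qedhere$$
\end{proof}

\begin{example}
\label{sharp}
Let $P$ be the largest $p$-group on $a+1$ generators whose Frattini subgroup is central and elementary abelian. Its classes have size at most $p^a$, and $\abs{P'}=p^{a(a+1)/2}$. So Theorem \ref{teoA} is best possible for all $p$ and $a$.

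There are also extremal groups with $G=\op{O}^p(G)$. For odd $p$, let $Q$ be the free group of class at most $2$ and exponent $p$ on $a$ generators, and extend it by an involution inverting the generators. The class sizes have $p$-part at most $p^a$, and the derived subgroup is $Q$, of order $p^{a(a+1)/2}$. The insoluble group $\op{SL}_2(5)$, with class sizes $1$, $12$, $20$ and $30$, attains the bound for $p=a=2$.
\end{example}

\begin{remark}
The hypothesis cannot be restricted to elements of prime power order. In the group $D_{14}\times(C_7\rtimes C_3)$, which appears in \cite[Example 4.2]{FMO}, all such elements have square-free class size, while the derived subgroup has order $7^2$.
\end{remark}

\section{Class sizes in arbitrary groups}
\label{sec5}

In this section $G$ has no class size divisible by $p^{a+1}$, and we may assume that $G$ is not $p$-soluble. We keep the notation $R$, $U$, $h$, $q$, $h_1$, $t$, $m$ of Section \ref{sec4}, noting that $t=t(G)$. Let $N$ be the largest $p$-soluble normal subgroup of $G$, and let
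$$L=S_1\times\cdots\times S_s$$
be the socle of $G/N$. The $S_i$ are non-abelian simple groups of order divisible by $p$, and $L$ has trivial centraliser in $G/N$. Put $e=\nu(L)$. The quotient $(G/N)/L$ is an extension of a subgroup of $\prod\op{Out}(S_i)$ by a subgroup of $\op{Sym}(s)$.

By Lemma \ref{simple} (d), some element of $L$ has $b_L=e$, so $e\leq a$. By Lemma \ref{simple} (c), $t\leq e+\nu(s!)\leq e+s/(p-1)$. We have $e\geq s$, and $e\geq2s$ if $p=2$. Also $h\leq2a$ by (\ref{bU}) and Theorem \ref{gm}. In summary,
\begin{equation}
\label{linear}
e\leq a,\qquad m\leq t\leq 3e/2,\qquad h\leq2a.
\end{equation}

\begin{proof}[Proof of Theorem \ref{teoB}]
Apply Theorem \ref{teoC} (2) with $G$ itself as the normal subgroup. By (\ref{linear}), $\nu(G')\leq f(a)+4a+3a=a(a+15)/2$.
\end{proof}

Since $L$ is perfect, it lies in $RN/N$. So $L$ is $G$-isomorphic to a normal section of $R$, and (\ref{bU}) improves to
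\begin{equation}
\label{bUL}
b_R(y)\geq\dim[U,y]+b_L(y)\qquad\text{for all } y\in G.
\end{equation}
By Theorem \ref{gm} and Lemma \ref{count}, the right side has average at least $(h+s)/2$ on every coset of $R$.

\begin{proof}[Proof of Theorem \ref{teoA} for $a=1$]
By (\ref{linear}) we have $e=s=t=1$, and $m=0$ by Lemma \ref{simple} (b). The right side of (\ref{bUL}) vanishes at the identity, so its maximum exceeds $(h+1)/2$. This forces $h=0$. We may apply Proposition \ref{descent} to the coset $G$ with $\beta=1$, and it gives $k=0$. Hence $\nu(G')\leq\nu(R)$, and $\nu(R)\leq1$ by Proposition \ref{homology}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teoA} for $a\geq1500$]
We proceed in four steps.

\emph{Step 1. We may assume that $e<30s$.}

Choose $y\in G$ whose image lies in $L$ and has $b_L(y)=e$. Every $z\in yN$ satisfies $b_N(z)\leq a-e$. Applying Theorem \ref{teoC} (1) to $\langle y\rangle N$, we get
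$$\nu(N')\leq f(a-e)+h(N)/2\leq f(a-e)+a.$$

A chain of subgroups of $\op{Sym}(s)$ has length less than $2s$ (\cite{BAB}). So there is a subnormal series from $N$ to $G$ consisting of the $s$ factors $S_i$, at most $5s$ cyclic factors, and at most $2s$ further simple factors. Let $A/B$ be one of its factors. As $A$ is subnormal in $G$, we have $b_A\leq a$ on $A$. If $A=\langle z\rangle B$, then $\nu(A':B')=b_{B/B'}(z)\leq a$. If $A/B$ is non-abelian simple, then $A=\langle z_1,z_2\rangle B$ for some $z_1,z_2$, and so $\nu([B,A]:B')\leq2a$. Moreover $A'/[B,A]$ is then a perfect central extension of $A/B$, so $\nu(A':B')\leq2a+2\nu(A/B)$. Adding up and using (\ref{linear}),
$$\nu(G')\leq f(a-e)+a+5sa+6sa+2t\leq f(a-e)+15sa.$$
Since $f(a)-f(a-e)\geq ea/2$, the theorem holds if $e\geq30s$.

\medskip

From now on $t+m\leq90s$. A packet of $R$ will be called a \emph{sign packet} if its members afford a linear character of order $2$. If some sign packet has weight greater than $h/3$, let $B_0$ be one of largest weight, and let $\sigma$ be this weight. Otherwise put $B_0=0$ and $\sigma=0$. Set
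$$u=(h-\sigma+s)/2.$$

\emph{Step 2. Every coset of $R$ contains an element $y$ with $b_R(y)\geq\sigma+u$. In particular, $\sigma+u\leq a$.}

If $\sigma=0$, this was observed after (\ref{bUL}). Let $\sigma>0$. Then $p$ is odd, and the $p$-group $G/R$ permutes the packets, preserving weights. As $\sigma>h/3$, it fixes $B_0$. So the kernel $R_0$ of $R$ on $B_0$ is normal in $G$, and $G/R_0$ is the direct product of $R/R_0\cong C_2$ and a $p$-group.

The factors of $U$ centralised by $R_0$ have total dimension $\sigma$. They are irreducible for $G$, so the direct factor which is a $p$-group acts trivially on them. Hence every coset of $R$ contains a coset of $R_0$ acting as $-1$ on all these factors. On the other factors of $U$, the group $R_0$ has no trivial constituent. Also $L\leqslant R_0N/N$. Averaging (\ref{bUL}) over this coset of $R_0$ gives at least $\sigma+(h-\sigma)/2+s/2$, as required.

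\medskip

\emph{Step 3. For every packet $B\neq B_0$, the number $c=2q_B/\dim B$ satisfies $c+u/2\leq\frac78a+1$.}

Let $B$ have weight $w$ and degree $d$. By (\ref{qB}), $c\leq w$ for a sign packet, $c\leq w/2$ for any other packet with $d=1$, and $c\leq(w+1)/2$ if $d\geq2$.

Suppose that $\sigma>0$. Then $\dim B\leq h-\sigma\leq\min(2\sigma,2u)$, and $w\leq\sigma$ if $B$ is a sign packet. In all cases $c\leq\min(\sigma,2u)+1$. Since $\sigma\leq a-u$,
$$c+u/2-1\leq\min(a-u/2,\ 5u/2)\leq\tfrac56a.$$

Suppose that $\sigma=0$. If $d\geq2$, then $a\geq2w$ by Corollary \ref{gmcor} (a) and (\ref{bU}), so $c+u/2\leq\frac34a+\frac12$. If $d=1$, let $K$ be the kernel of $R$ on $B$. Then $R/K$ is abelian, so $L\leqslant KN/N$. We average (\ref{bUL}) over $R\setminus K$, using Corollary \ref{gmcor} (b) and Lemma \ref{count}, and obtain
$$a\geq w+(h-w)/2+s/2=u+w/2.$$
For a sign packet we have $w\leq h/3\leq2u/3$, whence $c+u/2\leq w+u/2\leq\frac78(u+w/2)$. Otherwise $w\leq2u$, whence $c+u/2\leq(w+u)/2\leq\frac34(u+w/2)$. This proves Step 3.

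\medskip

\emph{Step 4. Conclusion.}

The packets other than $B_0$ have total dimension $h-\sigma\leq2u$. By Step 3 they contribute at most $u(\frac78a+1-u/2)$ to $q$. The packet $B_0$ contributes at most $f(\sigma)$ to $h+q$, and nothing to $h_1$. The remaining terms in Proposition \ref{homology} add up to at most $2(h-\sigma)+90s\leq180u$. Thus
$$\nu(R)\leq f(\sigma)+u\left(\tfrac78a+181-u/2\right)\leq f(\sigma)+u(a-u/2),$$
where we have used $a\geq1500$.

By Step 2, Proposition \ref{descent} applies to the coset $G$ with $\beta=\lceil\sigma+u\rceil$. It gives a subgroup $H$ with $H'\leqslant R$ and $\nu(G':H')\leq f(a-\beta)\leq f(a-\sigma-u)$. Finally, as $a-u\geq\sigma$,
$$f(a)-f(a-\sigma-u)=\sigma\Big(a-u-\frac{\sigma-1}{2}\Big)+u\Big(a-\frac{u-1}{2}\Big)\geq f(\sigma)+u(a-u/2).$$
Therefore $\nu(G')\leq f(a-\sigma-u)+\nu(R)\leq f(a)$.
\end{proof}

\begin{remark}
We have not tried to optimise the constant $1500$. A threshold appears because Lemma \ref{count} is our only information on outer cosets of a simple group $S$, and it does not improve as $\nu(S)$ grows. A better lower bound for the average of $b_S(y)$ over such a coset would be the natural first step towards removing it.
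\end{remark}

\end{document}
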